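\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\newcommand{\N}{\mathcal N}
\newcommand{\Cc}{\mathcal C}
\newcommand{\g}{\mathfrak g}

\title{Supersymmetric vacua of gauged $U(1)_R$ orbifold supergravity\\ with full backreaction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the Killing conditions of five-dimensional gauged $U(1)_R$ supergravity on $S^1/Z_2$ with any number of vector multiplets and hypermultiplets. No expansion is made in the Fayet-Iliopoulos (FI) terms, the warping or the scalar vacuum values. A concavity property shows that the bulk equations have exactly one solution for each allowed set of endpoint data. From this we prove existence and uniqueness theorems for supersymmetric vacua. For the minimal model of Abe and Choi we find a critical boundary FI term in closed form. Above it there is no supersymmetric Minkowski vacuum, and below it there is exactly one for each radius larger than a minimal radius.
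\end{abstract}

\section{Introduction}

FI terms in five-dimensional (5D) orbifold supergravity (SUGRA) control both the breaking of supersymmetry (SUSY) and the localization of matter in the extra dimension. The integrable boundary FI term comes from a $Z_2$-odd coupling in the norm function~\cite{BCCRS,ACK}. Abe and Choi~\cite{AC,Abe} showed that further bulk and boundary FI terms appear when a $Z_2$-even vector field gauges $U(1)_R$. They obtained vacua of a model with two vector multiplets for small fields, and plotted some profiles numerically.

Exact solutions of the Killing conditions are known in special cases. These include models without hyperscalar vacuum values~\cite{BKVP,BC}, heterotic M-theory~\cite{LOSW}, and models whose only vector field is the graviphoton~\cite{AS}. When vector scalars and charged hyperscalars both vary, one has a nonlinear boundary value problem; see Eq.~(2.14) of Ref.~\cite{AS}. An example with an integrable FI term was solved for a small vector scalar in Ref.~\cite{PST1}. The effective theories of Refs.~\cite{AOSY,SY} are expanded in the matter fields, and with warping they require aligned moduli or a special norm function. We know of no general result which says whether this boundary value problem has a solution, or how many.

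In this paper we prove such results. Theorem~1 classifies the bulk solutions and reduces the search for vacua to a finite-dimensional problem. Theorem~2 gives a condition on the charges which is necessary for unbroken SUSY, and which is sufficient for a wide class of boundary actions. It also gives uniqueness. Theorem~3 determines all vacua of the model with a charged bulk hypermultiplet which was linearized in Refs.~\cite{AC,Abe}. It shows a threshold and a minimal radius, neither of which is visible in the linearized solution.

Our starting point is the superspace action $\N^{1/3}(\cdots)^{2/3}$ of Ref.~\cite{PST2}. The idea of solving D-term equations by extremizing along complexified gauge orbits is due to Refs.~\cite{KN,LT}, and Donaldson used it on an interval for Nahm's equations~\cite{Don}. The SUGRA action does not have the convexity that this method needs. The main observation here is that a suitable choice of the fifth coordinate allows the Lagrangian to be replaced by its logarithm, which is concave.

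\section{Formulation}

We use the off-shell formulation of Ref.~\cite{FKO} with one compensator hypermultiplet, in the conventions of Ref.~\cite{AC}. We set $M_5=1$ and work on the interval $0\le y\le L=\pi R$, with
\[
ds^2=e^{2K(y)}\eta_{\mu\nu}dx^\mu dx^\nu-dy^2 .
\]
The abelian vector multiplets are labelled by $I=(Z,X)$. Here $Z$ runs over those with $Z_2$-odd vector fields and $X$ over those with $Z_2$-even vector fields. Their scalars obey $\N(M)=1$, where $\N$ is a homogeneous cubic. It may contain the terms with coefficient $\epsilon(y)$ which give integrable FI terms. We write $\N_I=\partial_I\N$ and $\g=\{\xi:\xi^Z=0\}$.

We assume that $M$ takes values in an open convex cone $\Cc$ such that
\begin{equation}
\N>0,\quad a_{IJ}\equiv-\tfrac12\partial_I\partial_J\ln\N>0\ \ \text{on }\Cc,
\qquad \N=0\ \ \text{on }\partial\Cc,\qquad \bar\Cc\cap\g=\{0\}.
\label{cone}
\end{equation}
In particular the kinetic matrix is positive on the whole scalar manifold. The function $\N=\alpha^3-\frac12\alpha\beta^2+\frac12\xi_{FI}\alpha^2\beta$ of Ref.~\cite{AC}, a product of three real linear forms, satisfies (\ref{cone}) for every $\xi_{FI}$.

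The compensator has charges $-r_I$, and the physical hypermultiplets have charges $q_{aI}$. In Ref.~\cite{Abe}, $r_I=(\frac32k,r)$ and $q_I=(c,q)$. The $Z_2$-odd hyperscalars obey homogeneous first-order Killing equations and vanish at the fixed points, so they vanish everywhere~\cite{PST1}. We denote the absolute values of the even hyperscalars by $v_a$, and suppress their phases and the Wilson lines. Define
\[
v^2=\sum_av_a^2,\quad u_a=\frac{v_a^2}{1+v^2},\quad u=\sum_au_a,\quad
Q_a=q_a+r,\quad P_I=r_I+\sum_aQ_{aI}v_a^2 .
\]
The bulk Killing conditions are~\cite{AC,AS}
\begin{equation}
K'=-\tfrac23P\cdot M,\qquad v_a'=\big((q_a+P)\cdot M\big)v_a,\qquad
\big(e^{2K}\N_I(M)\big)'=-4e^{2K}P_I .
\label{bulk}
\end{equation}
The last one is the gaugino condition $M^{I\prime}=-4(\N^{IJ}-\frac16M^IM^J)P_J$ multiplied by $\N_{IJ}$.

At the fixed point $y_l$ ($l=0,\pi$) we add the $N=1$ action $-\frac32[\Sigma\bar\Sigma f_l]_D$, where $|\Sigma|^2=(1+v^2)^{2/3}$ and
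\begin{equation}
f_l=\Lambda_l(1-u)^{\gamma_l}-\tfrac23\sum_{z\ {\rm at}\ y_l}|z|^2,
\qquad \gamma_l\ge0,\quad\gamma_l\Lambda_l\ge0 .
\label{f}
\end{equation}
The $z$ are boundary chiral scalars with charges $Q_{zX}$, and we put $Q_{zZ}=0$. The pure boundary SUGRA of Ref.~\cite{Abe} has $\gamma_l=0$. A boundary Einstein term with constant coefficient has $\gamma_l=\frac23$.

The boundary action adds $\sum_l\lambda_{lX}\delta(y-y_l)$ to $P_X$, where $\lambda_{lX}$ is its moment map:
\begin{equation}
\lambda_{lX}=(1+v^2)^{2/3}\Big[r_Xf_l+\tfrac32\gamma_l\Lambda_l(1-u)^{\gamma_l}\sum_aQ_{aX}v_a^2
+\sum_{z\ {\rm at}\ y_l}Q_{zX}|z|^2\Big].
\label{lam}
\end{equation}
Since $\N_X$ is $Z_2$-odd, integrating across the fixed points gives
\begin{equation}
\N_X(0)=-2\lambda_{0X},\qquad \N_X(L)=2\lambda_{\pi X}.
\label{junc}
\end{equation}
These agree with the conditions of Ref.~\cite{AC} at first order in $\Lambda_l$. At higher orders, products of $\delta(y)$ with odd fields need a prescription. We take (\ref{junc}), which is the D-term equation of the superspace action~\cite{PST1,AS}.

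By a \emph{vacuum} we mean a solution of (\ref{bulk}) and (\ref{junc}) which is regular on $[0,L]$ and has positive squared Planck mass,
\[
M_P^2=2\int_0^Le^{2K}dy+\sum_l\big[e^{2K}(1+v^2)^{2/3}f_l\big]_{y_l}>0 .
\]
Solutions which differ by a constant in $K$ are identified.

To integrate the first two equations in (\ref{bulk}), introduce $\chi^I(y)$ with $\chi'=M$. They imply $(e^{3K}(1+v^2)e^{2r\cdot\chi})'=0$ and $(u_ae^{-2Q_a\cdot\chi})'=0$. Fixing the constant in $K$, we can therefore write
\begin{equation}
u_a=w_ae^{2Q_a\cdot\chi},\qquad |z|^2=w_ze^{2Q_z\cdot\chi(y_l)},\qquad
e^{3K}=H(\chi)\equiv e^{-2r\cdot\chi}\big(1-u(\chi)\big),
\label{H}
\end{equation}
with constants $w_n\ge0$, $n=(a,z)$. Since $\partial_I\ln H=-2P_I$, any path $\chi$ gives in turn a solution of those two equations. The function $u(\chi)$ is convex. Hence $U=\{H>0\}$ is convex and $\ln H$ is concave on it. The endpoints $A=\chi(0)$ and $B=\chi(L)$ of any solution lie in the open convex set
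\[
D=\{(A,B):\ A,B\in U,\ B-A\in\Cc\}.
\]

\medskip\noindent\textbf{Theorem 1.}
\emph{Fix the $w_a$. For every $(A,B)\in D$ there is exactly one $L>0$ and one solution of (\ref{bulk}), (\ref{H}) on $[0,L]$ with these endpoints. The function $\omega(A,B)=\int_0^Le^{2K}dy$ is smooth, $\ln\omega$ is concave, and}
\begin{equation}
\frac{\partial\omega}{\partial A^I}=-\tfrac13e^{2K}\N_I\big|_{0},\qquad
\frac{\partial\omega}{\partial B^I}=\tfrac13e^{2K}\N_I\big|_{L},
\label{HJ}
\end{equation}
\begin{equation}
\min\{H(A),H(B)\}^{2}\le\frac{\omega^3}{\N(B-A)}\le
\Big(\max_{(A+\bar\Cc)\cap(B-\bar\Cc)}H\Big)^{2}.
\label{bounds}
\end{equation}

\noindent\emph{Proof.}
We first draw some consequences of (\ref{cone}). Let $\eta\in\Cc$ and $0\ne\xi\in\bar\Cc$. For $\tau\ge0$ the polynomial $\N(\eta+\tau\xi)$ is positive and has a strictly concave logarithm. It is therefore nonconstant, tends to infinity, and has positive derivative. Thus
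\begin{equation}
\N_I(\eta)\,\xi^I>0 .
\label{pos}
\end{equation}
So $\partial\ln\N$ maps $\Cc$ into the open cone $\Cc^*=\{p:\ p\cdot\xi>0\text{ on }\bar\Cc\setminus\{0\}\}$. For $p\in\Cc^*$, the strictly convex function $p\cdot\xi-\ln\N(\xi)$ diverges at $\partial\Cc$ and at infinity. Its minimum point $\xi(p)$ gives a smooth inverse of $\partial\ln\N$, with
\[
p\cdot\xi(p)=3,\qquad \partial\xi^I/\partial p_J=-\tfrac12(a^{-1})^{IJ}.
\]
Moreover,
\begin{equation}
\N(\xi(p))\to\infty\quad\text{as}\quad p\to p_*\in\partial\Cc^* .
\label{blow}
\end{equation}
To see this, take $0\neq\xi_*\in\bar\Cc$ with $p_*\cdot\xi_*=0$. Minimality gives $\limsup[3-\ln\N(\xi(p))]\le p_*\cdot\eta-\ln\N(\eta+\tau\xi_*)$, and we let $\tau\to\infty$.

Now use the coordinate $s=\omega^{-1}\int_0^ye^{2K}dy\in[0,1]$, and put $p_I=e^{2K}\N_I(M)/\omega$. With a dot for $d/ds$, the remaining Killing condition becomes
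\begin{equation}
\dot\chi=\xi(p),\qquad\dot p=2\,\partial\ln H(\chi),\qquad \N(\dot\chi)H^2=\omega^3 .
\label{ham}
\end{equation}
The first two equations imply $\frac{d}{ds}\ln(\N(\dot\chi)H^2)=\frac d{ds}(p\cdot\dot\chi)=0$, so the third only defines $\omega$. Conversely, a solution of (\ref{ham}) gives a solution of (\ref{bulk}) through $dy=\N(\dot\chi)^{1/3}ds$. The first two equations are the Euler-Lagrange equations of
\begin{equation}
J[\chi]=\int_0^1\big[\ln\N(\dot\chi)+2\ln H(\chi)\big]ds .
\label{J}
\end{equation}
This functional is concave on the convex set of $C^1$ paths with $\chi\in U$ and $\dot\chi\in\Cc$. On a solution it equals $3\ln\omega$.

Let $\chi$ be a solution and $\chi+\delta$ another path with the same endpoints. Concavity gives
\[
J[\chi+\delta]-J[\chi]\le\int_0^1(p\cdot\dot\delta+\dot p\cdot\delta)\,ds=0,
\]
with equality only if $\dot\delta=0$. A solution is therefore the unique maximizer of $J$ with its endpoints, which proves uniqueness. Comparison with the straight path gives the lower bound in (\ref{bounds}). Jensen's inequality for $\ln\N$ gives the upper bound.

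For existence, let $D'\subset D$ be the set of endpoints of solutions. It is nonempty, because (\ref{bulk}) has local solutions. We show that it is open and closed in $D$.

A solution $(\delta\chi,\delta p)$ of the linearized equations with $\delta\chi(0)=\delta\chi(1)=0$ satisfies
\[
0=[\delta p\cdot\delta\chi]_0^1=\int_0^1\big(-2a_{IJ}\delta\dot\chi^I\delta\dot\chi^J
+2\,\partial_I\partial_J\ln H\,\delta\chi^I\delta\chi^J\big)ds ,
\]
so it vanishes. The map $(A,p(0))\mapsto(A,B)$ is thus a local diffeomorphism, and $D'$ is open.

Next take a sequence of solutions whose endpoints converge in $D$. Each path lies in $(A+\bar\Cc)\cap(B-\bar\Cc)$, and these sets are uniformly bounded by (\ref{pos}). Along a solution,
\[
\frac{d^2}{ds^2}\ln H=\partial_I\partial_J\ln H\,\dot\chi^I\dot\chi^J
-(a^{-1})^{IJ}\partial_I\ln H\,\partial_J\ln H\le0 ,
\]
which is a form of the holographic $c$-theorem~\cite{FGPW}. Hence $H\ge\min\{H(A),H(B)\}$. The paths thus stay in a fixed compact subset of $U$, and $\dot p$ is uniformly bounded.

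Integrating $p\cdot\dot\chi=3$ by parts gives
\[
p(0)\cdot(B-A)=3-\int_0^1\dot p\cdot(B-\chi)\,ds .
\]
The right side is bounded. A ball of fixed radius about $B-A$ lies in $\Cc$, so the left side is at least a fixed multiple of $|p(0)|$. Thus $p(s)$ is uniformly bounded. Finally $\N(\xi(p))=\omega^3/H^2$ is bounded by (\ref{bounds}), so (\ref{blow}) keeps $p$ away from $\partial\Cc^*$. The solutions therefore stay in a compact subset of $U\times\Cc^*$, and a subsequence converges to a solution with the limiting endpoints.

Hence $D'=D$, and the solution depends smoothly on $(A,B)$. The function $3\ln\omega=\max J$ is concave because $J$ is. Its first variation is $p(1)\cdot dB-p(0)\cdot dA$, which is (\ref{HJ}). \hfill$\square$

\medskip
We can now include the boundary conditions. Choose $\chi^Z(0)=0$, so that $B^Z=T^Z\equiv\int_0^LM^Zdy$. The $T^Z$ are the real parts of the radion and the other vector moduli. They lie in the projection $\mathcal T$ of $\Cc$ along $\g$. We call $(T,w)$ the \emph{moduli} of the vacuum. The $w_n$ are defined up to the complexified gauge transformations $w_n\to w_ne^{2Q_n\cdot\xi}$ with $\xi\in\g$.

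On $D_T=\{(A,B)\in D:\ A^Z=0,\ B^Z=T^Z\}$ define
\begin{equation}
\Omega(A,B)=2\omega(A,B)+e^{-4r\cdot A/3}f_0(A)+e^{-4r\cdot B/3}f_\pi(B).
\label{Om}
\end{equation}
This is $M_P^2$ evaluated on the bulk solution. From (\ref{lam}), (\ref{H}) and (\ref{HJ}),
\[
\frac{\partial\Omega}{\partial A^X}=-\tfrac23e^{2K}(\N_X+2\lambda_{0X})\big|_0,\qquad
\frac{\partial\Omega}{\partial B^X}=\tfrac23e^{2K}(\N_X-2\lambda_{\pi X})\big|_L .
\]
Thus \emph{the vacua with moduli $(T,w)$ are given by the critical points of $\Omega$ on $D_T$ with $\Omega>0$}. We call $(T,w)$ \emph{admissible} if $\Omega>0$ somewhere on $D_T$. If $\Lambda_l\ge0$ and $T\in\mathcal T$, then (\ref{bounds}) shows that all sufficiently small $w$ are admissible.

\section{Physical consequences}

We first ask when SUSY is unbroken in the general model. The relevant condition is
\begin{equation}
-r_X=\sum_{n:\ w_n>0}\mu_nQ_{nX}\quad\text{for all }X,\quad\text{with some }\mu_n>0 .
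\label{crit}
\end{equation}
It does not involve the norm function, the warping parameters $r_Z$ or the kink masses $q_{aZ}$.

\medskip\noindent\textbf{Theorem 2.}
\begin{itemize}\itshape
\item[(a)] The moduli of any vacuum are admissible and satisfy (\ref{crit}).
\item[(b)] Suppose that $\Lambda_l>0$ and $0<\gamma_l<1$ at both fixed points, or that all bulk $w_a$ vanish. Then every admissible $(T,w)$ which satisfies (\ref{crit}) is realized by a vacuum.
\item[(c)] If $\Lambda_l\le0$ and $\gamma_l=0$ at both fixed points, there is at most one vacuum with given moduli.
\item[(d)] Let $\Lambda_0=\Lambda_\pi=0$ and $T\in\mathcal T$, and choose a set of scalars whose charges satisfy (\ref{crit}). For all small $\varepsilon>0$ there is a vacuum with vector moduli $\varepsilon T$ in which exactly these scalars are nonzero.
\end{itemize}

\noindent\emph{Proof.} (a) Integrating the last equation of (\ref{bulk}) and using (\ref{junc}), we obtain the sum rule
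\begin{equation}
r_XM_P^2+\sum_n\hat\mu_nQ_{nX}=0,
\label{sum}
\end{equation}
where
\[
\hat\mu_a=2\int_0^Le^{2K}v_a^2\,dy+\tfrac32\sum_l\gamma_l\Lambda_l\big[e^{-4r\cdot\chi/3}(1-u)^{\gamma_l}v_a^2\big]_{y_l},
\qquad \hat\mu_z=e^{-4r\cdot\chi(y_l)/3}|z|^2 .
\]
Here $\hat\mu_n>0$ if $w_n>0$, and $\hat\mu_n=0$ otherwise. Dividing by $M_P^2=\Omega>0$ gives (\ref{crit}).

(b) From now on we omit the fields with $w_n=0$, and $c_1,c_2,\dots$ are positive constants. Let $\g_0\subset\g$ be the common kernel of the $Q_n$. By (\ref{crit}), $r$ vanishes on $\g_0$, so $\Omega$ is invariant under a common shift of $A$ and $B$ by $\g_0$. We restrict $A$ to a complement of $\g_0$ in $\g$.

Since $\bar\Cc\cap\g=\{0\}$, the difference $B-A$ is bounded on $D_T$. Then (\ref{bounds}) and $H\le e^{-2r\cdot\chi}$ give
\[
\Omega\le e^{-4r\cdot A/3}\Big(c_1-c_2\sum_zw_ze^{2Q_z\cdot A}\Big).
\]
On a set $\{\Omega\ge\delta\}$ with $\delta>0$, this bounds $r\cdot A$ and each $Q_z\cdot A$ from above. The condition $u(A)<1$ bounds each $Q_a\cdot A$ from above. By (\ref{crit}), a combination of these numbers with positive coefficients vanishes, so all are also bounded below. Hence $\{\Omega\ge\delta\}$ is bounded, and $0<\sup\Omega<\infty$.

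Take a maximizing sequence $\zeta_j=(A_j,B_j)$ with limit $(A_\infty,B_\infty)$, and suppose that the limit is not in $D_T$. Fix $\zeta_*=(A_*,B_*)\in D_T$ and set $\zeta_j^\varepsilon=(1-\varepsilon)\zeta_j+\varepsilon\zeta_*$ for $0<\varepsilon<\frac12$. Every term $F$ of $\Omega$ is either Lipschitz on bounded sets, or positive, log-concave and bounded along the sequence. In the second case
\[
F(\zeta_j^\varepsilon)\ge F(\zeta_j)^{1-\varepsilon}F(\zeta_*)^\varepsilon
\ge F(\zeta_j)-\varepsilon F(\zeta_j)\ln\frac{F(\zeta_j)}{F(\zeta_*)} .
\]
So in both cases $F$ decreases by at most $c_3\varepsilon$, uniformly in $j$. We show that one term gains more than this.

Suppose $u(A_\infty)=1$, which can happen only under the first hypothesis of (b). The term $\Lambda_0e^{-4r\cdot A/3}(1-u)^{\gamma_0}$ tends to zero along $\zeta_j$. By concavity of $1-u$, it is at least $c_4\varepsilon^{\gamma_0}$ at $\zeta_j^\varepsilon$. The case $u(B_\infty)=1$ is the same.

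Otherwise $\xi=B_\infty-A_\infty$ lies on $\partial\Cc$, and $\xi\neq0$ since $T\ne0$. Then $\omega(\zeta_j)\to0$ by (\ref{bounds}). With $\eta=B_*-A_*$, all terms in the expansion of $\N((1-\varepsilon)\xi+\varepsilon\eta)$ are nonnegative by (\ref{pos}) and continuity. One of them is $(1-\varepsilon)\varepsilon^2\N_I(\eta)\xi^I>0$. Thus (\ref{bounds}) gives $\liminf_j\omega(\zeta_j^\varepsilon)\ge c_4\varepsilon^{2/3}$.

In each case $\liminf_j\Omega(\zeta_j^\varepsilon)\ge\sup\Omega+c_4\varepsilon^\kappa-c_5\varepsilon$ with $\kappa<1$. This is impossible for small $\varepsilon$. The maximum is therefore attained in $D_T$, and it gives a vacuum.

(c) Here $\Omega=2\omega-E$, where $E$ is a sum of exponentials of linear functions with nonnegative coefficients. By Theorem~1, each term of $E/\omega$ is log-convex, so $E/\omega$ is convex. Hence $\{\Omega>0\}$ is convex, and on it
\[
\ln\Omega=\ln\omega+\ln(2-E/\omega)
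\]
is a sum of two concave functions. On the segment joining two critical points $\ln\Omega$ is constant, and so $\ln\omega$ is affine.

For the two corresponding paths this implies $J[\frac12(\chi_0+\chi_1)]\le\frac12(J[\chi_0]+J[\chi_1])$. Equality must then hold in the concavity inequality for each term of (\ref{J}). The first term forces $\chi_1-\chi_0$ to be a constant $\xi\in\g$. The second forces $Q_a\cdot\xi=0$. Along the segment we now have
\[
\Omega=e^{-4\tau r\cdot\xi/3}\Big(d-\sum_zd_ze^{2\tau Q_z\cdot\xi}\Big),\qquad 0\le\tau\le1,
\]
with constants $d$ and $d_z>0$. Its logarithm is strictly concave unless all $Q_z\cdot\xi=0$. By (\ref{H}), the two vacua coincide.

(d) Take small $w$ supported on the chosen set. Replace $(T,w_z)$ by $(\varepsilon T,\varepsilon w_z)$, and write $B=A+\varepsilon\xi$ with $\xi\in\Cc$ and $\xi^Z=T^Z$. By (\ref{bounds}),
\[
\frac\Omega\varepsilon\ \to\ e^{-4r\cdot A/3}\Big[2\N(\xi)^{1/3}(1-u(A))^{2/3}-\tfrac23\sum_zw_ze^{2Q_z\cdot A}\Big]
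\]
locally uniformly in $(A,\xi)$. The limit is positive somewhere and nonpositive on the boundary of its domain. Its positive superlevel sets are bounded as in (b), so they are compact. For small $\varepsilon$, $\Omega$ has a positive local maximum in the interior of such a set. \hfill$\square$

\medskip
Thus, for $\Lambda_l>0$ with $0<\gamma_l<1$, and also for $\Lambda_l=0$, a model has a vacuum if and only if $-r_X$ lies in the cone generated by the charges $Q_{nX}$. In the first case there is then a vacuum for every $T\in\mathcal T$, so the FI terms fix none of the vector moduli.

These moduli can be fixed by boundary superpotentials, in the spirit of Refs.~\cite{MO,PST2}, and Theorem~2 then controls the backreaction. Add one hypermultiplet for each $T^Z$, with $Q_{aX}=0$ and $Q_{aZ}$ invertible. Let $\hat\Phi_a$ be its even scalar divided by the compensator, so that $|\hat\Phi_a|^2=u_a$. Take the superpotentials $\sum_aS_{la}(\hat\Phi_a-\sigma_{la})$, where the boundary fields $S_{la}$ carry the required $R$-charge, $\sigma_{la}>0$ and $\sum_a\sigma_{la}^2<1$.

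At $S_{la}=0$, the F-term conditions give $\hat\Phi_a(y_l)=\sigma_{la}$. The superpotentials and their first derivatives then vanish, so (\ref{bulk}) and (\ref{junc}) are unchanged. By (\ref{H}), the moduli are fixed by
\[
Q_{aZ}T^Z=\ln(\sigma_{\pi a}/\sigma_{0a}).
\]
For $\Lambda_l>0$ and $0<\gamma_l<1$, such a vacuum exists if and only if this $T$ lies in $\mathcal T$ and $-r_X$ lies in the cone of the charges of the scalars other than $S_{la}$.

\medskip
Next we turn to the minimal model of Ref.~\cite{Abe}, with $\N=\alpha^3-\frac12\alpha\beta^2$, $\gamma_l=0$ and $k=0$. From now on $r$ and $q$ denote the $X$ components of the charges. Put
\[
t=\tanh\phi,\qquad b=1-\tfrac13t^2,\qquad G(t)=(1-t^2)\,b^{-3/2}.
\]
The function $G$ decreases from $1$ to $0$ on $[0,1]$. We have $\alpha=(1-t^2)^{-1/3}$, $\beta=\sqrt2\alpha t$, $\N_Z=3\alpha^2b$ and $\N_X=-\sqrt2\alpha^2t$. If $P_Z=0$, then $e^{2K}\N_Z$ is constant, and (\ref{bulk}) gives
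\begin{equation}
e^{3K}\propto G(t),\qquad t'=2\sqrt2\,P_X\,\frac{(1-t^2)^{2/3}\,b}{1+t^2/3}.
\label{t}
\end{equation}

Suppose first that only boundary scalars have vacuum values. Then $P_X=r$, and (\ref{t}) is a quadrature, as expected from Ref.~\cite{BKVP}. By (\ref{H}), the zero mode of a hypermultiplet with charges $(c,q)$ is $e^{c\chi^Z+(q+r)\chi^X}$. Using $e^{-2r\chi^X}\propto G$ and $d\chi^Z=\alpha\,dy$, we find
\[
\Phi^{(0)}\propto G(t)^{-\frac{q+r}{2r}}
\exp\Big[\frac c{2\sqrt2\,r}\Big(2\phi-\sqrt3\,{\rm artanh}\frac t{\sqrt3}\Big)\Big].
\]
For small $t$ this is the Gaussian profile of Ref.~\cite{Abe}. The relation $2\pi R=-(\lambda_0+\lambda_\pi)/r$ obtained there is the leading order of the sum rule (\ref{sum}), and it does not stabilize the radion. If all $z$ vanish, (\ref{sum}) says that $M_P^2=0$. If some $z$ has $Q_z/r<0$ and $\Lambda_l\ge0$, Theorem~2(b) gives a vacuum for every $T>0$.

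Finally, suppose that the FI terms are cancelled by one bulk hypermultiplet with $c=0$ and $q/r<-1$, and that there is no boundary matter. Since $\gamma_l=0$, Theorem~2(b) does not apply. Define
\begin{equation}
\nu=-\frac r{r+q}>0,\qquad \ell_l=\sqrt2\,|r|\Lambda_l,\qquad
\ell_c=\frac32\left[\frac{\nu^\nu}{(1+\nu)^{1+\nu}}\right]^{2/3}.
\label{lc}
\end{equation}

\medskip\noindent\textbf{Theorem 3.}
\emph{In this model let $\Lambda_0,\Lambda_\pi\ge0$ and $\ell\equiv\max(\ell_0,\ell_\pi)>0$. If $\ell\ge\ell_c$, there is no vacuum. If $\ell<\ell_c$, there is a radius $R_{\min}>0$ such that there is exactly one vacuum for each $R>R_{\min}$, and none for $R\le R_{\min}$. The value of $\pi R_{\min}$ is the limit of (\ref{L}) below as $C\to(\ell/\ell_c)^{3/2}$.}

\medskip\noindent\emph{Proof.}
Changing the sign of $\beta$ if necessary, we take $r>0$. By (\ref{sum}) and (\ref{H}), $v$ is nowhere zero. Put $x=\nu/v^2$, so that $P_X=-r(1-x)/x$ and $u=\nu/(\nu+x)$. Equation (\ref{H}) gives $e^{3K}\propto u^\nu(1-u)$. Comparing with (\ref{t}), we obtain the first integral
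\begin{equation}
\frac x{m(x)}=C\,G(t),\qquad m(x)=\Big(\frac{\nu+x}{\nu+1}\Big)^{\nu+1}.
\label{orbit}
\end{equation}
Since $d\ln(x/m)/dx=\nu(1-x)/(x(\nu+x))$, the left side increases from $0$ to $1$ on $0<x\le1$. The conditions (\ref{junc}) read $t(0)=t_0\geq0$ and $t(L)=-t_\pi\le0$, with
\begin{equation}
t_l^{3/2}=\ell_l^{3/2}\,(1-t_l^2)\big(1+\nu/x(y_l)\big).
\label{bc}
\end{equation}

As $t_0$ and $t_\pi$ are not both zero, $t$ has a zero at which $t'\le0$. Equality would give the constant solution $(t,x)=(0,1)$. So $x<1$ at that point, and $0<C<1$. Because $G\le1$, (\ref{orbit}) then gives $x<1$ and $t'<0$ everywhere. The solution is thus an arc of the branch $x=x_C(t)<1$ of (\ref{orbit}), which is even in $t$ and decreases with $|t|$. Conversely, each such arc with endpoints (\ref{bc}) is a vacuum, since $\Lambda_l\geq0$ ensures $M_P^2>0$.

We need a bound on this branch. From $m(x)\le e^{x-1}$ and $b\ge e^{-t^2/2}$ we get $xe^{1-x}<G\le(1-t^2)e^{t^2}$. Since $xe^{1-x}$ increases on $(0,1]$,
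\begin{equation}
x<1-t^2,\qquad Cm(x)<e^{-t^2}\le b^2 .
\label{xb}
\end{equation}

Using (\ref{orbit}), condition (\ref{bc}) becomes $\Psi(t_l,C)=\ell_l^{3/2}$, where
\[
\Psi(t,C)=\Big(\frac tb\Big)^{3/2}\frac{C\,m(x)}{\nu+x}\bigg|_{x=x_C(t)} .
\]
Differentiating (\ref{orbit}), with $d\ln G/dt=-t(1+t^2/3)/(b(1-t^2))$, gives
\begin{equation}
\frac{\partial\ln\Psi}{\partial\ln C}=\frac1{1-x},\qquad
\frac{\partial\ln\Psi}{\partial t}=\frac{3(1+t^2/3)}{2tb}\;\frac{1-Cm\,b^{-1/2}}{1-x}.
\label{dPsi}
\end{equation}
Both are positive by (\ref{xb}). As $t$ runs from $0$ to $1$, $\Psi$ therefore increases from $0$ to its limit at $x=0$, $b=\frac23$, which is $C\ell_c^{3/2}$. Hence there is exactly one vacuum for each $C$ in the range
\begin{equation}
(\ell/\ell_c)^{3/2}<C<1,
\label{range}
\end{equation}
and there are no others. This range is empty for $\ell\ge\ell_c$.

By (\ref{t}), the radius of the vacuum is given by
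\begin{equation}
\pi R(C)=\frac1{2\sqrt2\,|r|}\sum_{l}\int_0^{t_l(C)}W h\,dt,\qquad
W=\frac{1+t^2/3}{b^{5/2}},\quad h=(1-t^2)^{1/3}\frac{Cm(x)}{1-x}.
\label{L}
\end{equation}
At the lower end of (\ref{range}) this has a finite positive limit, since the integrand is positive and bounded. It diverges as $C\to1$. Indeed, $1-x_C(t)$ decreases to a function which is $O(t)$, while the larger $t_l$ stays away from zero.

It remains to show that $R(C)$ is strictly increasing. Consider a term of (\ref{L}) with $t_l>0$, and write $b_l,h_l$ and $\rho$ for the values of $b,h$ and $Cm(x)$ at $t_l$. The function $h$ decreases with $t$, and (\ref{orbit}) gives
\[
\frac{\partial\ln h}{\partial\ln C}=\frac{1+x/\nu}{(1-x)^2}\ge\frac1{(1-\rho G)^2}
\qquad(0\le t\le t_l),
\]
because $x=Cm(x)G\ge\rho G$ there. Taking $dt_l/d\ln C$ from (\ref{dPsi}), we get
\begin{equation}
\frac1{h_l}\frac d{d\ln C}\int_0^{t_l}Wh\,dt\ \ge\
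\int_0^{t_l}\frac{W\,dt}{(1-\rho G)^2}-\frac{2\,t_l\,b_l^{-3/2}}{3(1-\rho b_l^{-1/2})}.
\label{der}
\end{equation}
Now
\[
\int_0^{t_l}W\,dt=t_l\big(1-\tfrac19t_l^2\big)b_l^{-3/2},\qquad
\int_0^{t_l}WG\,dt\ge\int_0^{t_l}(1-t^2)\big(1+\tfrac53t^2\big)dt\ge t_l\big(1-\tfrac19t_l^2\big).
\]
So the mean of $G$ with weight $W$ is at least $b_l^{3/2}$. By Jensen's inequality, the integral on the right of (\ref{der}) is at least $\frac89t_lb_l^{-3/2}(1-\rho b_l^{3/2})^{-2}$. With $\theta=b_l^{1/2}\in(\sqrt{2/3},1)$, it is therefore enough to prove
\[
4(1-\rho/\theta)-3(1-\rho\theta^3)^2>0\qquad\text{for }0\le\rho\le\theta^4,
\]
where the range of $\rho$ comes from (\ref{xb}).

The left side is concave in $\rho$ and positive at $\rho=0$. At $\rho=\theta^4$ we need $3(1-\theta^7)^2<4(1-\theta^3)$. Since $1-\theta^4\le\frac43(1-\theta^3)$, we have $1-\theta^7\le(1-\theta^3)(1+\frac43\theta^3)$. It thus suffices that
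\[
(1-\theta^7)\big(1+\tfrac43\theta^3\big)<\tfrac43 .
\]
The derivative of the left side is $\theta^2(4-7\theta^4-\frac{40}3\theta^7)$, which is negative for $\theta^2\ge\frac23$. Its value at $\theta^2=\frac23$ is $1+\frac89(\frac23)^{3/2}-\frac{128}{729}<1.31$. This proves that $dR/dC>0$. \hfill$\square$

\medskip
For example, $q=-2r$ gives $\ell_c=\frac32\,4^{-2/3}$. The linearized solution of Refs.~\cite{AC,Abe} exists for all $\Lambda_l$ and all $R$, so both the threshold and the minimal radius are nonlinear effects. The charges in this model satisfy (\ref{crit}), so the hypothesis $\gamma_l>0$ cannot be removed from Theorem~2(b). As $R\to R_{\min}$, the fields $\phi$ and $v$ diverge at a fixed point. Near this limit, operators beyond the two-derivative action may become important.

\section{Summary}

We have shown that the bulk Killing conditions of gauged $U(1)_R$ SUGRA on $S^1/Z_2$ follow from the concave functional (\ref{J}). They have exactly one solution for each allowed pair of endpoints. This holds for any number of multiplets, any charges, and any norm function obeying (\ref{cone}). The vacua are the critical points of the 4D Planck mass as a function of the endpoints. From this we obtained the criterion (\ref{crit}) for unbroken SUSY, a uniqueness theorem, and conditions for fixing the radion with the backreaction included. For the minimal model with $k=c=0$ and $\Lambda_l\ge0$, we found all vacua and the critical boundary FI term (\ref{lc}).

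These results concern classical Minkowski vacua with the junction conditions (\ref{junc}). Anomaly cancellation is a further constraint on the charges. For $\Lambda_l>0$ we have proved uniqueness only in the model of Theorem~3. For pure boundary SUGRA with bulk vacuum values and general $k$ and $c$, the reduction to (\ref{Om}) and the necessity of (\ref{crit}) still hold, but we have not found the analogue of (\ref{lc}).

\end{document}
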